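\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{{\mathbb{Z}/2}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\uu}{(\!(u)\!)}
\newcommand{\uuu}{[\![u]\!]}
\newcommand{\xx}{[\![x_1,\ldots,x_n]\!]}
\newcommand{\rC}{\mathsf{C}}
\newcommand{\cH}{\mathsf{H}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\HN}{\mathsf{HN}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Ksat}{K_0(\mathrm{sat}^{\ZZ})}
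\newcommand{\Kvar}{K_0(\mathrm{Var}_{\A^1})}
\newcommand{\Kgr}{K^{\mathrm{gr}}}
\newcommand{\Mmu}{\mathcal{M}^{\hat\mu}}

\title{Matrix factorizations, motivic vanishing cycles and Brieskorn lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper function on a smooth complex variety has two motivic invariants: its motivic vanishing cycles, and the class of its category of matrix factorizations in the Grothendieck ring of saturated dg categories. We prove that the first does not determine the second, already for functions on surfaces. The reason is that the class of the category of an isolated singularity retains the whole Brieskorn lattice. In particular, this class detects whether the singularity is quasi-homogeneous.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two Landau--Ginzburg motivic measures}
Let $\Kvar$ be the Grothendieck group of pairs $(X,W)$, where $X$ is a complex variety and $W:X\to\A^1$ is a regular function. It is a ring under the Thom--Sebastiani sum of functions. V.~Lunts and O.~Schn\"urer constructed two ring homomorphisms out of it. Each is determined by its values on pairs with $X$ smooth and $W$ proper.

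The first one \cite{LS2},
\[
\phi:\Kvar\to\Mmu,
\]
takes values in the localized Grothendieck ring of varieties with a monodromy action. It sends such a pair to the sum, over all $a\in\C$, of the Denef--Loeser motivic vanishing fibers of $W-a$.

The second one \cite{LS1},
\[
\mu:\Kvar\to\Ksat,
\]
is a relative version of the measure of Bondal, Larsen and Lunts \cite{BLL}. Its target is generated by the saturated (smooth, proper and triangulated) differential $\ZZ$-graded categories, with relations given by semi-orthogonal decompositions. It sends the pair to the class of the idempotent completion of $\prod_a\MF(X,W-a)$, where $\MF$ stands for matrix factorizations.

Several results tie the two measures together. By a theorem of A.~Efimov \cite{Ef1}, the periodic cyclic homology of $\MF(X,W)$ is the vanishing cohomology of $W$. Using this, Lunts and Schn\"urer showed that $\phi$ and $\mu$ agree after taking Euler characteristics \cite{LS2}. Blanc, Robalo, To\"en and Vezzosi \cite{BRTV} expressed the $\ell$-adic realization of a singularity category through vanishing cycles. These comparisons are all made after passing to a cohomology theory. They leave open the comparison of the measures themselves:
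\begin{quote}
\emph{Is there a map $\nu:\Mmu\to\Ksat$ such that $\mu=\nu\circ\phi$?}
\end{quote}

\subsection{The main theorems}
We show that there is none. The answer stays negative if the vanishing cycles are replaced by the finer motivic zeta functions.

\begin{theorem}\label{main}
There are smooth surfaces $X_t$ and proper functions $W_t:X_t\to\A^1$ with finitely many critical points, indexed by $t\in\C\sqcup\{*\}$, with the following properties.
\begin{itemize}
\item[(a)] The list of local motivic zeta functions of $W_t$ at its critical points does not depend on $t$. Hence neither does $\phi[X_t,W_t]$.
\item[(b)] The classes $\mu[X_t,W_t]$, $t\in\C$, are linearly independent over $\Z$.
\item[(c)] For each $t\in\C$ the class $\mu[X_t,W_t]-\mu[X_*,W_*]$ satisfies no non-zero polynomial equation over $\Z$.
\end{itemize}
\end{theorem}

\begin{corollary}
The measure $\mu$ does not factor through $\phi$, even after its target is tensored with $\Q$ and divided by the nilradical. The group $\mu(\ker\phi)$ has uncountable rank.
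\end{corollary}

Our second theorem identifies information that $\mu$ retains. Let $f\in\C\xx$ have an isolated critical point at the origin, with $f(0)=0$. Its category of matrix factorizations $\MF(f)$ is saturated \cite{Dy}. Write $\widehat\Omega^*$ for the forms with formal coefficients. The \emph{Brieskorn lattice} of $f$ is
\begin{equation}\label{bries}
\cH_f:=\widehat\Omega^n\uuu/(ud-df\wedge)\widehat\Omega^{n-1}\uuu,\qquad \nabla=\partial_u+\frac{f}{u^2}.
\end{equation}
It is a free $\C\uuu$-module, and $\cH_f/u\cH_f$ is free of rank one over the Milnor algebra of $f$.

An \emph{Euler derivation} of a $\ZZ$-graded dg algebra $(A,d)$ is an even derivation $\xi$ with $[\xi,d]=d$. For example, the degree operator of a $\Z$-graded dg algebra is one. Let $\Kgr\subset\Ksat$ be the subring generated by the classes of smooth proper dg algebras that have an Euler derivation. It contains the classes of all smooth projective varieties.

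\begin{theorem}\label{local}
Let $f,g\in\C\xx$ be isolated singularities.
\begin{itemize}
\item[(a)] If $[\MF(f)]=[\MF(g)]$ in $\Ksat\otimes\Q$, then $\cH_f\simeq\cH_g$ as modules with connection.
\item[(b)] The following are equivalent:
\begin{itemize}
\item[(i)] $f$ is quasi-homogeneous in suitable coordinates;
\item[(ii)] $[\MF(f)]\in\Kgr$;
\item[(iii)] a positive multiple of $[\MF(f)]$ is integral over $\Kgr$.
\end{itemize}
\end{itemize}
\end{theorem}

In particular, the class of $\MF(f)$ determines the Jordan type of multiplication by $f$ on the Milnor algebra, and hence the Tjurina number. Part (b) transfers to the Grothendieck ring K.~Saito's characterization of quasi-homogeneous singularities \cite{KSa}, on which its proof relies.

\begin{remark}{\rm
We do not know whether the class $[\MF(f)]$ determines $f$ itself. The lattice (\ref{bries}) is taken without its integral structure, so part (a) does not address this.}
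\end{remark}

\subsection{On the proofs of the main theorems}
The periodic cyclic homology of a dg category carries a connection in the variable $u$. This was outlined in \cite{KKP} and made explicit by D.~Shklyarov \cite{Sh1}, who also identified it with (\ref{bries}) for matrix factorizations. The comparison with vanishing cohomology uses this connection over $\C\uu$. We keep the $\C\uuu$-lattice given by negative cyclic homology, and we record it in a Grothendieck group whose only relations come from direct sums. That group is free on the indecomposable lattices, so no information is lost. Efimov \cite{Ef2} used split Grothendieck groups of Hodge structures in the same way to study the Grothendieck ring of varieties.

We then deform a quasi-homogeneous singularity by terms of higher weight. This leaves the motivic zeta function unchanged. It is classical that Brieskorn lattices vary in such families \cite{MSa,He}. We need their variation as abstract modules with connection, one indecomposable summand at a time, and we check it by a direct computation.

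\medskip
{\bf Conventions.} The ground field is $\C$. Complexes, dg algebras and dg categories are $\ZZ$-graded. The class of a smooth proper dg algebra in $\Ksat$ means the class of its category of perfect modules. The symbols $\HH$, $\HN$, $\HP$ denote Hochschild, negative cyclic and periodic cyclic homology, with the even and odd parts added together.

\section{The lattice of a saturated dg category}

\subsection{Lattices with connection}
By a \emph{lattice} we mean a free $\C\uuu$-module $H$ of finite rank, together with a connection $\nabla=\nabla_{\partial_u}$ on $H[u^{-1}]$ such that $u^2\nabla H\subset H$. These are the $(a,b)$-modules of D.~Barlet \cite{Ba}. Morphisms are the $\C\uuu$-linear maps that commute with $\nabla$. For $c\in\C$ the \emph{twist} $\nabla\mapsto\nabla+c/u$ is an autoequivalence of this category.

Let $\Lambda$ be the abelian group generated by the isomorphism classes of lattices, with the relations $[H\oplus H']=[H]+[H']$. The tensor product over $\C\uuu$ makes it a commutative ring.

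\begin{lemma}\label{KS}
Every lattice is a direct sum of indecomposable ones, which are unique up to order and isomorphism. Thus $\Lambda$ is the free abelian group on the indecomposable lattices.
\end{lemma}
\noindent{\bf Proof.} A morphism $H\to H'$ is a horizontal vector in a finite-dimensional $\C\uu$-vector space with connection. Hence the spaces of morphisms are finite-dimensional over $\C$. The kernel and the image of an idempotent endomorphism are again lattices. So the endomorphism algebra of an indecomposable lattice is finite-dimensional and has no non-trivial idempotents, that is, it is local. The Krull--Schmidt theorem applies. \hfill$\blacksquare$

\medskip

Since $[u^2\nabla,u]=u^2$, the operator $u^2\nabla$ induces a linear endomorphism $N_H$ of $H/uH$. Twists do not change it. For $H=\cH_f$ it is multiplication by $f$. If $m_1,\ldots,m_r$ are the sizes of the Jordan blocks of $N_H$, we set
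\[
J(H):=\sum_{i=1}^r\left(q^{m_i-1}+q^{m_i-3}+\ldots+q^{1-m_i}\right)\in\Z[q,q^{-1}].
\]

\begin{lemma}\label{jordan}
The map $J$ extends to a ring homomorphism $\Lambda\to\Z[q,q^{-1}]$. The Laurent polynomial $J(H)$ is constant if and only if $N_H$ is semisimple.
\end{lemma}
\noindent{\bf Proof.} Extend the nilpotent part of $N_H$ to an action of $\mathfrak{sl}_2$ on $H/uH$. Then $J(H)$ is the character of this representation. Characters are additive, and multiplicativity follows from $N_{H\otimes H'}=N_H\otimes1+1\otimes N_{H'}$. Finally, for $H\ne0$ the top exponent in $J(H)$ is $\max_i m_i-1$. \hfill$\blacksquare$

\subsection{The canonical connection}
Let $(\rC(\cD),b,B)$ be the normalized Hochschild mixed complex of a small dg category $\cD$. Then $\HN(\cD)$ is the cohomology of $(\rC(\cD)\uuu,b+uB)$, and $\HP(\cD)=\HN(\cD)[u^{-1}]$. We use the following three results.

\begin{itemize}
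\item[(C1)] \cite{Sh1}, see also \cite{Ef1}. There is an operator
\[
\nabla=\partial_u+\frac{U}{u^2}+\frac{V}{u},\qquad U,V\in\mathrm{End}\,\rC(\cD),
\]
with $[\nabla,b+uB]=\frac1{2u}(b+uB)$. It induces a connection on $\HP(\cD)$. The operators $U$ and $V$ are given by universal formulas in the differential, the composition and the units, so they commute with the maps induced by dg functors. Up to sign, $2U$ is the cap product with the differential $d$ of $\cD$, viewed as a Hochschild cochain:
\[
a_0[a_1|a_2|\ldots|a_l]\mapsto\pm\,a_0\,da_1[a_2|\ldots|a_l].
\]

\item[(C2)] \cite{Sh2}. For dg algebras $A$, $A'$ the cyclic K\"unneth map
\[
(\rC(A)\otimes\rC(A'))\uuu\to\rC(A\otimes A')\uuu
\]
intertwines $\nabla\otimes1+1\otimes\nabla$ with $\nabla$ on periodic cyclic homology. Modulo $u$ it is the shuffle quasi-isomorphism.

\item[(C3)] \cite[Theorem 1.1]{Sh1}; for formal germs see \cite[Section 1.2]{Sh3}. If $f\in\C\xx$ is an isolated singularity, then $\HN(\MF(f))\simeq\cH_f$. Under this isomorphism the canonical connection becomes $\partial_u+f/u^2-n/(2u)$.
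\end{itemize}

Let $\cH(\cD)$ denote the image of $\HN(\cD)$ in $\HP(\cD)$, that is, the quotient of $\HN(\cD)$ by its torsion. We do not need to know whether the torsion vanishes.

\begin{lemma}\label{finite}
If $\HH(\cD)$ is finite-dimensional, then $\cH(\cD)$ is a lattice. A dg functor between such categories that induces an isomorphism on $\HH$ induces an isomorphism of lattices.
\end{lemma}
\noindent{\bf Proof.} Choose a deformation retraction of $(\rC(\cD),b)$ onto $\HH(\cD)$. The homological perturbation series for $uB$ converges $u$-adically. It gives a $\C\uuu$-linear homotopy equivalence between $(\rC(\cD)\uuu,b+uB)$ and a complex with underlying module $\HH(\cD)\uuu$. Hence $\HN(\cD)$ is finitely generated, and $\cH(\cD)$ is free of finite rank. By (C1), the operator $u^2\nabla$ takes cycles of $\rC(\cD)\uuu$ to cycles of $\rC(\cD)\uuu$, so it preserves $\cH(\cD)$.

The same perturbation argument applies to the cone of a morphism of such complexes. It shows that a morphism which is a quasi-isomorphism modulo $u$ is a quasi-isomorphism. Together with the naturality in (C1), this proves the second claim. \hfill$\blacksquare$

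\medskip

A saturated category is Morita equivalent to a smooth proper dg algebra $A$ \cite[Section 2]{LS1}, and $\HH$ is Morita invariant \cite{Ke}. The space $\HH(A)$ is finite-dimensional, because $A$ is a perfect bimodule with finite-dimensional cohomology. So every saturated category has a lattice, and this lattice depends only on the Morita class.

\begin{proposition}\label{hom}
The assignment $[\cD]\mapsto[\cH(\cD)]$ defines a ring homomorphism
\[
\beta:\Ksat\to\Lambda .
\]
\end{proposition}
\noindent{\bf Proof.} Consider a semi-orthogonal decomposition of the homotopy category of $\cD$ into two admissible subcategories. Let $\cA$ and $\cB$ be the corresponding full dg subcategories, so that all complexes of morphisms from $\cB$ to $\cA$ are acyclic. After discarding zero objects we may assume that $\cA$ and $\cB$ are disjoint. Let $\cD'$ be the full subcategory on their union. It is Morita equivalent to $\cD$.

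The quotient $\rC(\cD')/(\rC(\cA)\oplus\rC(\cB))$ is spanned by the chains that pass through objects of both subcategories. Filter it by the length of chains. Each graded piece is a direct sum of tensor products of complexes, and each of these products has an acyclic factor. The filtration is exhaustive and bounded below, so the quotient is acyclic. As in the proof of Lemma \ref{finite}, the two inclusion functors induce an isomorphism
\[
\HN(\cA)\oplus\HN(\cB)\to\HN(\cD).
\]
It respects the connections by (C1). Thus $\beta$ is a well-defined additive map.

The product of the classes of two smooth proper dg algebras $A$, $A'$ is the class of $A\otimes A'$. The map in (C2) is a quasi-isomorphism modulo $u$, hence a quasi-isomorphism. Its source is homotopy equivalent to the tensor product of the two finite free complexes constructed in Lemma \ref{finite}. By the K\"unneth formula over $\C\uuu$, the cohomology of this product modulo torsion is $\cH(A)\otimes\cH(A')$. By (C2), the resulting isomorphism $\cH(A)\otimes\cH(A')\simeq\cH(A\otimes A')$ respects the connections. Finally, $\cH(\C)=(\C\uuu,\partial_u)$ is the unit of $\Lambda$. \hfill$\blacksquare$

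\subsection{Euler derivations}
We next compute $J\circ\beta$ on the subring $\Kgr$.

\begin{lemma}\label{euler}
If a smooth proper dg algebra $A$ has an Euler derivation, then $N_{\cH(A)}=0$. Consequently $J(\beta(\Kgr))\subset\Z$.
\end{lemma}
\noindent{\bf Proof.} View the Euler derivation $\xi$ as a normalized Hochschild cochain. Since $\xi$ is a derivation, its Hochschild coboundary is $\pm[\xi,d]=\pm d$. So the cap product with $d$ is zero on $\HH(A)$, and so is $U$.

Let $c=c_0+uc_1+\ldots$ be a cycle of $\rC(A)\uuu$. The cycle $u^2\nabla c$ reduces modulo $u$ to $Uc_0$, which is a boundary. The sequence
\[
\HN(A)\xrightarrow{\;u\;}\HN(A)\to\HH(A)
\]
is exact, so the class of $u^2\nabla c$ lies in $u\,\HN(A)$. This proves the first claim. The second follows from Lemma \ref{jordan} and Proposition \ref{hom}. \hfill$\blacksquare$

\section{Deformations}

\subsection{A family of plane branches}
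For $t\in\C$ put
\begin{equation}\label{family}
f_*:=x^{12}+y^{13},\qquad g_t:=x^{10}y^{9}+x^{9}y^{10}+t\,x^{8}y^{11},\qquad f_t:=f_*+g_t .
\end{equation}
For $v=(i,j)\in\Z^2$ set $\alpha_v:=i/12+j/13$. We write $m$ for any of the exponents $(10,9)$, $(9,10)$, $(8,11)$, and $c_m(t)$ for the corresponding coefficient of $g_t$. The three values of $\alpha_m$ are $238/156$, $237/156$ and $236/156$. Thus
\begin{equation}\label{weights}
\alpha_m>3/2 .
\end{equation}

Let $I:=\{1,\ldots,11\}\times\{1,\ldots,12\}$. The germs $f_t$ are semi-quasi-homogeneous with principal part $f_*$. Hence the monomials $x^{i-1}y^{j-1}$, $(i,j)\in I$, form a basis of the Milnor algebra of each of them \cite[Section 12]{AGV}, and the Milnor number is $132$. Since $12$ and $13$ are coprime, the numbers $\alpha_v$, $v\in I$, are not integers and are pairwise distinct modulo $\Z$.

The next lemma is a special case of G.~Guibert's formula for non-degenerate singularities \cite{Gu}. We include the short argument.

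\begin{lemma}\label{zeta}
The germs $f_t$, $t\in\C\sqcup\{*\}$, have the same local motivic zeta function.
\end{lemma}
\noindent{\bf Proof.} Let $\pi$ be an embedded resolution of a germ $f$, with components $E_i$. Let $n_i$ and $\nu_i-1$ be the multiplicities along $E_i$ of $\pi^*f$ and of the Jacobian of $\pi$. By \cite[Theorem 3.3.1]{DL}, the local zeta function is
\[
\sum_{S\ne\emptyset}(\LL-1)^{|S|-1}\,[\widetilde E_S]\,\prod_{i\in S}\frac{\LL^{-\nu_i}T^{n_i}}{1-\LL^{-\nu_i}T^{n_i}} .
\]
Here $\widetilde E_S$ is a cyclic cover, of degree $\gcd(n_i:i\in S)$, of the set of points of $\pi^{-1}(0)$ that lie exactly on the components $E_i$, $i\in S$. Locally $\pi^*f$ is a monomial times a unit, and the cover is obtained by extracting a root of the restriction of that unit.

Take for $\pi$ the toric modification given by a regular subdivision of the quadrant that contains the ray through $(13,12)$. It resolves $f_*$. The strict transform meets $\pi^{-1}(0)$ transversally at one smooth point. For any ray $(k,l)$ with $k,l>0$ and any exponent $m=(i,j)$ of $g_t$ we have
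\[
ki+lj\ \ge\ \alpha_m\min(12k,13l)\ >\ \min(12k,13l).
\]
So $\pi^*g_t$ vanishes to strictly higher order than $\pi^*f_*$ along every exceptional curve. In a toric chart write $\pi^*f_*=M\cdot h$, where $M$ is the monomial defining the exceptional part of the divisor. Then $\pi^*f_t=M\cdot(h+r)$, with $r$ vanishing on $\pi^{-1}(0)$.

It follows that $\pi$ resolves $f_t$, with the same multiplicities and the same strata in $\pi^{-1}(0)$. Away from the strict transform the units have the same restrictions, so the covers agree. At the point on the strict transform the cover has degree one. \hfill$\blacksquare$

\subsection{The Brieskorn lattices of the family}
We embed all the lattices $\cH_{f_t}$ into one space with connection,
\[
G:=\bigoplus_{v\in I}\C\uu\,e_v,\qquad \nabla e_v=\frac{\alpha_v}{u}\,e_v .
\]
The embedding is an algebraic form of the asymptotic expansion of oscillatory integrals.

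For $v=(i,j)$ with $i,j\ge1$ put $\omega_v:=x^{i-1}y^{j-1}dx\wedge dy$. Give both $u^k\omega_v$ and $u^ke_v$ the weight $k+\alpha_v$. Let $\widetilde\Omega$ be the space of formal sums of the forms $u^k\omega_v$, $k\in\Z$, that have finitely many terms below any given weight. It contains $\widehat\Omega^2\uuu$. Define $P:\widetilde\Omega\to G$ term by term, linearly in $u^{\pm1}$, by
\[
P(\omega_{(i+12k,\,j+13l)}):=\Big(\frac{i}{12}\Big)_k\Big(\frac{j}{13}\Big)_l\,u^{k+l}e_{(i,j)}\qquad((i,j)\in I,\ k,l\ge0),
\]
and by $P(\omega_{(i,j)}):=0$ if $12\mid i$ or $13\mid j$. Here $(a)_k=a(a+1)\cdots(a+k-1)$. The map $P$ preserves weights and satisfies
\begin{equation}\label{rec}
P(x^{12}\omega_{(i,j)})=\frac{i}{12}\,u\,P(\omega_{(i,j)}),\qquad P(y^{13}\omega_{(i,j)})=\frac{j}{13}\,u\,P(\omega_{(i,j)}).
\end{equation}
By (\ref{weights}), multiplication by $g_t/u$ raises weights by more than $1/2$. So we may define
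\[
P_t:\widehat\Omega^2\uuu\to G,\qquad P_t(\omega):=P(e^{-g_t/u}\omega).
\]

\begin{lemma}\label{embed}
The map $P_t$ induces a horizontal embedding of $\cH_{f_t}$ into $G$. Its image $L_t$ is the $\C\uuu$-span of the vectors $P_t(\omega_v)$, $v\in I$, and $L_t[u^{-1}]=G$.
\end{lemma}
\noindent{\bf Proof.} For $i\ge0$ and $j\ge1$ we have
\[
(ud-df_*\wedge)(x^iy^{j-1}dy)=iu\,\omega_{(i,j)}-12\,\omega_{(i+12,j)},
\]
where the first term is absent if $i=0$. This form is killed by $P$, and so is its analogue with $x$ and $y$ exchanged. Hence $P\circ(ud-df_*\wedge)=0$. By (\ref{rec}),
\[
P(f_*\omega_v/u^2)=\frac{\alpha_v}{u}P(\omega_v)=\nabla P(\omega_v),
\]
so $P\circ(\partial_u+f_*/u^2)=\nabla\circ P$. Furthermore,
\begin{align*}
e^{-g_t/u}\,(ud-df_t\wedge)&=(ud-df_*\wedge)\,e^{-g_t/u},\\
e^{-g_t/u}\,(\partial_u+f_t/u^2)&=(\partial_u+f_*/u^2)\,e^{-g_t/u}.
\end{align*}
Thus $P_t$ descends to a horizontal map on $\cH_{f_t}$.

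The forms $\omega_v$, $v\in I$, are a basis of $\cH_{f_t}$ modulo $u$, hence a basis of $\cH_{f_t}$. The vector $P_t(\omega_v)$ equals $e_v$ plus terms of higher weight. Comparing terms of lowest weight shows that these vectors are linearly independent over $\C\uu$. \hfill$\blacksquare$

\medskip

Let $G^{>c}\subset G$ consist of the vectors all of whose terms have weight greater than $c$. Put $I^-:=\{v\in I:\alpha_v<1\}$ and $I^+:=I\setminus I^-$. Since $0<\alpha_v<2$ on $I$, the space $G^{>0}/G^{>1}$ has the basis
\begin{equation}\label{basis}
e_v\quad(v\in I^-),\qquad u^{-1}e_w\quad(w\in I^+).
\end{equation}

\begin{lemma}\label{graph}
We have $G^{>1}\subset L_t\subset G^{>0}$. The quotient $L_t/G^{>1}$ has the $\C$-basis
\[
\ell_v(t):=e_v-\sum_{m\,:\,v+m\in I}c_m(t)\,u^{-1}e_{v+m},\qquad v\in I^- .
\]
\end{lemma}
\noindent{\bf Proof.} The inclusion $L_t\subset G^{>0}$ is clear. If $u^ke_v$ has weight greater than $1$, then $k\ge0$, because $\alpha_v<2$. So $u^ke_v$ is the lowest term of the element $u^kP_t(\omega_v)$ of $L_t$. Subtracting lowest terms successively gives a $u$-adically convergent expansion of any vector of $G^{>1}$ in the basis $P_t(\omega_v)$. Hence $G^{>1}\subset L_t$.

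It follows that $L_t/G^{>1}$ is spanned over $\C$ by the vectors $P_t(\omega_v)$, $v\in I^-$. By (\ref{weights}), the terms of $e^{-g_t/u}$ of order at least two raise weights by more than $1$. Therefore
\begin{equation}\label{first}
P_t(\omega_v)\equiv e_v-\sum_m c_m(t)\,u^{-1}P(\omega_{v+m})\pmod{G^{>1}} .
\end{equation}
If $\alpha_v>1/2$, the sum in (\ref{first}) lies in $G^{>1}$, so $e_v\in L_t$. Thus $L_t$ contains every vector $u^ke_{v'}$ with $k\ge0$ and weight greater than $1/2$.

If $v+m\notin I$, then $u^{-1}P(\omega_{v+m})$ is a scalar multiple of such a vector. Removing these terms from (\ref{first}) shows that $\ell_v(t)\in L_t$. The indices $v+m$ that remain lie in $I^+$, so the vectors $\ell_v(t)$ are linearly independent by (\ref{basis}). There are $|I^-|$ of them, so they form a basis. \hfill$\blacksquare$

\subsection{A summand that remembers the parameter}
We can now compare the lattices for different values of $t$.

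\begin{proposition}\label{summand}
For each $t\in\C$ the lattice $\cH_{f_t}$ has an indecomposable direct summand $S_t$ which is not isomorphic to a direct summand of $\cH_{xy}$, nor of $\cH_{f_s}$ for any $s\in\C\setminus\{t\}$.
\end{proposition}
\noindent{\bf Proof.} A morphism $\psi:L_t\to L_s$ extends to a horizontal endomorphism of $G$. The numbers $\alpha_v$ are distinct modulo $\Z$, so $\psi(e_v)=d_ve_v$ with constants $d_v\in\C$. In particular, $\psi$ preserves $G^{>1}$. By Lemma \ref{graph}, the vector $\psi(\ell_v(t))$ must equal $d_v\ell_v(s)$. This means that
\begin{equation}\label{edges}
d_{v+m}\,c_m(t)=d_v\,c_m(s)\qquad\text{whenever }v\in I^-,\ v+m\in I .
\end{equation}
Apply (\ref{edges}) to the four sums
\[
\begin{aligned}
(1,2)+(9,10)&=(10,12), &\qquad (1,2)+(10,9)&=(11,11),\\
(2,1)+(9,10)&=(11,11), &\qquad (2,1)+(8,11)&=(10,12).
\end{aligned}
\]
In the first three $c_m=1$, which gives
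\[
d_{(10,12)}=d_{(1,2)}=d_{(11,11)}=d_{(2,1)} .
\]
The fourth gives $t\,d_{(10,12)}=s\,d_{(2,1)}$. Hence, if $s\ne t$, every morphism $L_t\to L_s$ kills $e_{(1,2)}$.

Decompose $L_t$ into indecomposable lattices. The projectors onto the summands add up to the identity, so one of them does not kill $e_{(1,2)}$. Let $S_t$ be its image. If $S_t$ were isomorphic to a summand of $L_s$, this projector would factor through $L_s$, which forces $s=t$.

Finally, $\cH_{xy}$ has rank one, and its generator $dx\wedge dy$ satisfies $u\nabla(dx\wedge dy)=dx\wedge dy$. No $\alpha_v$ is an integer, so there is no non-zero horizontal map from $\cH_{xy}$ to $G$. \hfill$\blacksquare$

\section{Proofs of Theorems \ref{main} and \ref{local}}

\subsection{Proper models}
The following lemma realizes the germs (\ref{family}) by proper functions.

\begin{lemma}\label{model}
There is an integer $r\ge0$ with the following property. For each $t\in\C\sqcup\{*\}$ there are a smooth surface $X_t$ and a projective morphism $W_t:X_t\to\A^1$ with exactly $r+1$ critical points. One of the critical germs is right equivalent to $f_t$, and the other $r$ are non-degenerate.
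\end{lemma}
\noindent{\bf Proof.} Fix $D\ge135$. Put $F:=f_t+h$, where $h$ is a general linear combination of the monomials of degrees $D-1$ and $D$. A germ with Milnor number $132$ is determined by its $133$-jet \cite[Section 6]{AGV}, so the germ of $F$ at the origin is right equivalent to $f_t$.

The polynomials $h$ generate the $1$-jets at every point of $\A^2\setminus\{0\}$. So the equations $dF(p)=0$ are transverse on the space of pairs $(p,h)$ with $p\ne0$. By generic smoothness, for general $h$ all critical points of $F$ other than the origin are non-degenerate.

For general $h$ the form of top degree of $F$ has no repeated factor. Then $\partial_xF$ and $\partial_yF$ have no common zero at infinity. By B\'ezout's theorem, the number of non-degenerate critical points is $r:=(D-1)^2-132$.

Let $\overline F(x,y,z)$ be the homogenization of $F$. Put
\[
X_t:=\{\,\overline F(x,y,z)=a\,z^D\,\}\subset\mathbb P^2\times\A^1,
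\]
and let $W_t$ be the projection to the coordinate $a$. On the open set $z\ne0$ this is the pair $(\A^2,F)$. Along $z=0$ the morphism $W_t$ is smooth, because $\overline F(x,y,0)$ has simple roots. \hfill$\blacksquare$

\subsection{The proof of Theorem \ref{main}}
Take the pairs $(X_t,W_t)$ of Lemma \ref{model}. A local motivic zeta function depends only on the right equivalence class of the germ, and a non-degenerate germ in two variables is equivalent to $xy$. So the first claim of (a) follows from Lemma \ref{zeta}.

Motivic vanishing cycles are supported on the critical locus, and their fiber at a point is determined by the local zeta function there \cite[Section 3.5]{DL}. Hence $\phi[X_t,W_t]$ is a sum of local terms that do not depend on $t$. This proves (a).

The measure $\mu$ is also a sum of local terms here. Indeed, when the critical points are isolated, the stabilized residue fields at these points generate $\prod_a\MF(X,W-a)$ up to direct summands. They are mutually orthogonal, and their endomorphism dg algebras can be computed over the completed local rings \cite{Dy,Or}. Therefore
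\begin{equation}\label{sum}
\mu[X_t,W_t]=[\MF(f_t)]+r\,[\MF(xy)] .
\end{equation}

Apply the homomorphism $\beta$ of Proposition \ref{hom} to (\ref{sum}), and then the automorphism of the group $\Lambda$ given by the twist $\nabla\mapsto\nabla+1/u$. By (C3), the result is
\[
[\cH_{f_t}]+r\,[\cH_{xy}] .
\]
For $s,t\in\C$, Proposition \ref{summand} shows that the basis element $[S_s]$ of $\Lambda$ occurs in this class if and only if $s=t$. This proves (b).

By (\ref{sum}) and (C3), the ring homomorphism $J\circ\beta$ sends $\mu[X_t,W_t]-\mu[X_*,W_*]$ to $J(\cH_{f_t})-J(\cH_{f_*})$. The second term is the constant $132$, because $f_*$ lies in its Jacobian ideal. On the other hand,
\[
f_t-\frac{x}{12}\,\partial_xf_t-\frac{y}{13}\,\partial_yf_t=\sum_{m=(i,j)}(1-\alpha_m)\,c_m(t)\,x^iy^j .
\]
The three monomials on the right belong to the monomial basis of the Milnor algebra of $f_t$. So multiplication by $f_t$ on this algebra is nilpotent and non-zero. By Lemma \ref{jordan}, $J(\cH_{f_t})-132$ is a non-constant Laurent polynomial. It satisfies no non-zero polynomial equation over $\Z$, which proves (c). \hfill$\blacksquare$

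\subsection{The proof of Theorem \ref{local}}
By Lemma \ref{KS} the group $\Lambda$ is torsion-free, and two lattices with the same class are isomorphic. So part (a) follows from Proposition \ref{hom} and (C3).

For part (b), assume (i), and write $f=\sum_iw_ix_i\partial_if$. By \cite{Dy}, $\MF(f)$ is Morita equivalent to the algebra $\C\xx\otimes\mathrm{End}\,\C[\theta_1,\ldots,\theta_n]$, where the $\theta_i$ are odd variables. Its differential is the supercommutator with
\[
\delta:=\sum_i\big(w_i\,\partial_if\cdot\theta_i+x_i\,\partial_{\theta_i}\big).
\]
Define a derivation $\xi$ of this algebra by
\[
\xi(x_i)=2w_ix_i,\qquad \xi(\theta_i)=(2w_i-1)\theta_i,\qquad \xi(\partial_{\theta_i})=(1-2w_i)\partial_{\theta_i}.
\]
Then $\xi(\partial_if)=(2-2w_i)\partial_if$, and so $\xi(\delta)=\delta$. Thus $\xi$ is an Euler derivation, which gives (ii). Clearly (ii) implies (iii).

Assume (iii) and apply $J\circ\beta$. By Lemma \ref{euler}, a positive multiple of $J(\cH_f)$ is integral over $\Z$, so $J(\cH_f)$ is constant. By Lemma \ref{jordan}, multiplication by $f$ on the Milnor algebra is semisimple. It is also nilpotent, hence zero. So $f$ lies in its Jacobian ideal, and K.~Saito's theorem \cite{KSa} says that such an isolated singularity is quasi-homogeneous in suitable coordinates. \hfill$\blacksquare$

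\end{document}
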